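# Flat algebraic Hamiltonians on the plane: complete classification and integrability

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** We study second order operators in two complex variables that preserve the polynomials of degree at most $n$, have a flat symbol, and are gauge equivalent to Schrödinger operators. We find all their symbols, with no symmetry or genericity assumption. Up to projective transformations they form nine families. We then prove that every such operator commutes with an independent operator of order at most four. This establishes in general the integrability that Sokolov observed in the known examples.

## 1. Introduction

Sokolov and Turbiner [2] transformed the three-body elliptic Calogero–Moser Hamiltonian into an operator
$$L=a\,\partial_x^2+2b\,\partial_x\partial_y+c\,\partial_y^2+d\,\partial_x+e\,\partial_y+f,\qquad D=ac-b^2\not\equiv0,\tag{1.1}$$
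with polynomial coefficients. Sokolov [1] proposed to study all operators (1.1) that share three of its properties.

**1:** The symbol $g=a\partial_x^2+2b\partial_x\partial_y+c\partial_y^2$ is a flat contravariant metric.

**2:** $L$ is *potential*: a gauge transformation brings it to $\Delta+U$, where $\Delta$ is the Laplace–Beltrami operator of $g$.

**3:** For some $n\ge2$, $L$ preserves the polynomials of degree at most $n$.

The classification in [1] makes two further assumptions. The operator is invariant under $y\to-y$, and the quartic $a(x,0)$ has simple roots or exactly one double root. It is also noted there, without explanation, that every known operator with Properties 1–3 is integrable.

We remove both assumptions (Theorem 1) and prove that Properties 1–3 imply integrability (Theorem 2).

Polynomial forms of particular models, including models with more particles, were constructed in [2–5]. Milson [6] proved separation of variables for Lie-algebraic Hamiltonians on the Euclidean plane when the algebra is imprimitive. That hypothesis fails for the algebra $sl(3)$ behind Property 3. Bakry, Orevkov and Zani [7] classified the bounded plane domains carrying diffusion operators with orthogonal polynomial eigenfunctions, and several of our discriminant curves occur in their list. The divisibility in Lemma 1 is their boundary condition, which here follows from flatness. Obtaining integrable potentials as limits of elliptic ones is a known device; see Oshima [11].

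Section 2 describes the operators and their discriminants. Section 3 classifies the symbols, using the theory of foliations in place of the algebraic equations for flatness. Section 4 treats the lower order terms and proves integrability. Section 5 presents a model that is elliptic in one null coordinate and polynomial in the other. We work over $\mathbb C$.

## 2. Operators having Property 3

### 2.1. Structure of the operators

Products of vector fields in a symbol are symmetric products. We write $\langle F,G\rangle=g(dF,dG)$, $\nabla F=g(dF,\cdot)$ and $E=x\partial_x+y\partial_y$. A *projective field* is a holomorphic vector field on $\mathbb P^2$:
$$X=(\alpha_0+\alpha_1x+\alpha_2y)\partial_x+(\beta_0+\beta_1x+\beta_2y)\partial_y+\ell E,\qquad \ell=\lambda x+\mu y.\tag{2.1}$$

By [1, Theorem 1 and Remark 1], the symbols allowed by Property 3 form the 27-dimensional space $H^0(\mathbb P^2,S^2T)$. The operators with symbol $g$ are
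$$L=a\partial_x^2+2b\partial_x\partial_y+c\partial_y^2+(1-n)\theta_g+n(n-1)\rho_g+X-n\ell+\mathrm{const}.\tag{2.2}$$
Here $X$ is any projective field. The vector field $\theta_g$ and the polynomial $\rho_g$ depend linearly on the terms of degree $\ge3$ in $a,b,c$.

We allow any $n\in\mathbb C$ and call (2.2) an operator of *level* $n$. A projective transformation with denominator $R$, combined with $L\to R^{-n}LR^n$, preserves this class. Indeed, it does so for all integers $n\ge2$, and the identities involved are polynomial in $n$.

Conversely, an operator that has polynomial coefficients in every chart under this rule is of the form (2.2). To see this, subtract an operator (2.2) with the same symbol, and then a suitable $X-n\ell$. What remains is a holomorphic function on $\mathbb P^2$.

### 2.2. The discriminant

From now on $g$ is flat. We regard $D=0$ as a sextic in $\mathbb P^2$. Its simple components are called *mirrors*, and the others are called *multiple*.

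**Lemma 1.** *Let $g$ be a flat holomorphic symbol on a surface, and let $x=0$ be a component of $D=0$ near its generic point. Then $x$ divides $a$ and $b$. Moreover:*

*(i) If the component is simple, the substitution $x=s^2$ makes $g$ holomorphic and nondegenerate, and $s\to-s$ is a reflection of the flat metric.*

*(ii) If it is multiple, then $x^2$ divides $a$. Thus $g$ is a holomorphic quadratic form in $x\partial_x$ and $\partial_y$.*

**Proof.** Suppose $a\ne0$ on the component. Solve $\langle s,s\rangle=1$ with $s=0$ on it, and take a first integral $t$ of $\nabla s$ as the second coordinate. Then $g=\partial_s^2+h\,\partial_t^2$ with $h(0,t)=0$. Flatness says that $h^{-1/2}$ is affine in $s$, which is impossible because it is unbounded as $s\to0$. Hence $a=xa_1$. Since $D$ vanishes on the component, also $b=xb_1$.

Now $D=x(a_1c-xb_1^2)$, and $x=s^2$ gives
$$g=\tfrac14a_1\partial_s^2+sb_1\partial_s\partial_y+c\,\partial_y^2 .\tag{2.3}$$
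If $a_1\ne0$ on the component, the first paragraph shows that (2.3) is nondegenerate there, and we are in case (i). Otherwise we are in case (ii). $\square$

We shall use three consequences.

**(C1)** The operator $\Delta=\operatorname{div}\nabla-\frac12\nabla\log D$ is holomorphic on $\mathbb P^2$. It therefore has level $0$ and preserves polynomials in every affine chart.

**(C2)** If the line at infinity is multiple, then $a,b,c$ have degree $\le2$. We call such symbols *quadratic*. For them, $\nabla\log F$ is an affine vector field for every factor $F$ of $D$, and (2.2) reads $L=\Delta+X-n\ell+\mathrm{const}$.

**(C3)** If the zeros and poles of a rational function $N$ lie on multiple components, then $\langle\log N,\log N\rangle$ and $\Delta\log N$ have no poles. They are therefore constant.

**Lemma 2.** *Let $g=\xi\eta$ and $[\xi,\eta]=\alpha\xi+\beta\eta$. Then $g$ is flat if and only if $\xi\alpha-\eta\beta=2\alpha\beta$. If $g$ is flat and $\xi,\eta$ are holomorphic fields without curves of zeros on a normal projective surface, then $\alpha,\beta$ are constants and $\alpha\beta=0$.*

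**Proof.** Flatness means that $e^{-h}\xi$ and $e^h\eta$ commute for some local function $h$. This amounts to $\xi h=-\beta$, $\eta h=-\alpha$, and the stated identity is the compatibility condition.

Let $F=0$ be a component of $\xi\wedge\eta=0$. By Lemma 1, $(\xi F)\eta+(\eta F)\xi=0$ on it. Neither field vanishes there, so both are tangent to it. Hence $\beta=\mathcal L_\xi(\xi\wedge\eta)/(\xi\wedge\eta)$ has no poles, and the same holds for $\alpha$. $\square$

## 3. Classification of flat symbols

**Theorem 1.** *Up to a projective transformation and a constant factor, the flat symbols of operators with Property 3 are exactly the following ones with $D\not\equiv0$.*

**I.** *The $A_2$ symbols:*

- *(a) the image of the flat $S_3$-invariant symbol on $\{q_1+q_2+q_3=0\}\subset\mathcal E^3$ in the quotient $\mathbb P^2$, where $\mathcal E$ is an elliptic curve (see [2] for its coefficients);*
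- *(b) $(a,b,c)=(2x^2-6y,\ xy-9,\ 2y^2-6x)$;*
- *(c) $(a,b,c)=(x,\ \frac32y,\ x^2)$.*

**II.** *$P(t_1)\partial_{t_1}^2+P(t_2)\partial_{t_2}^2$, where $x=t_1t_2$, $y=t_1+t_2$ and $\deg P\le4$.*

**III.** *$a(x)\partial_x^2+c(y)\partial_y^2$, with $\deg a,\deg c\le2$.*

**IV.** *$(\partial_x+2x\partial_y)^2+h(y-x^2)\,\partial_y^2$, where $h$ is a polynomial of degree $\le1$.*

**V.** *$(x\partial_x+\frac12y\partial_y)^2+(\kappa y^2+x)\partial_y^2$, with $\kappa\in\mathbb C$.*

**VI.** *$(a,b,c)=(x,\ x^2+y,\ 4xy+x)$.*

**VII.** *Constant quadratic forms in $x\partial_x,\,y\partial_y$, or in $x\partial_x,\,\partial_y$.*

**VIII.** *$(\partial_x+2x\partial_y)(x\partial_x+2y\partial_y)$.*

**IX.** *$\partial_y\big(B(x)\partial_x+(C_1(x)y+C_0(x))\partial_y\big)$, with $\deg B,\deg C_0\le2$ and $\deg C_1\le1$.*

The families overlap at special values of the parameters.

All these symbols are holomorphic on $\mathbb P^2$. Indeed, I(a) and II are images of invariant holomorphic tensors, and the others are quadratic. Symbols I–III and VII are flat by construction; I(b) and I(c) are the trigonometric and rational $A_2$ symbols. Symbols IV, V, VI are sums of two one-dimensional symbols in the coordinates
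$$(x,\ y-x^2),\qquad(\log x,\ y/\sqrt x),\qquad(p,q)\ \text{ with }\ x=p+q,\ \ y=x^2+p-q,$$
respectively. In the last case $g=p\partial_p^2+q\partial_q^2$. Symbols VIII and IX are flat by Lemma 2. The rest of this section proves that the list is complete.

### 3.1. The discriminant is a square

In this case $g=F\xi\eta$. Here $\xi$ and $\eta$ are sections of $T(d_1-1)$ and $T(d_2-1)$ without curves of zeros, $0\le d_1\le d_2$, and $F$ is a form of degree $2-d_1-d_2$.

**Case $d_1=d_2=1$.** By Lemma 2 we may assume $[\xi,\eta]=\beta\eta$ with $\beta$ constant.

If $\beta\neq0$, then $\eta$ is a nilpotent element of $sl(3)$. It has rank two, since it has no line of zeros. So we may take $\eta=\partial_x+2x\partial_y$. Then $\xi$ is a multiple of $x\partial_x+2y\partial_y$ plus a combination of $\eta$ and $\partial_y$. The flows of these two fields remove the combination, and we get VIII.

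If $\beta=0$, the matrices $1,\xi,\eta$ generate a commutative algebra with a cyclic vector. This is the regular representation of one of the four commutative unital algebras of dimension three. So the span of $\xi,\eta$ has one of the bases
$$(x\partial_x,\ y\partial_y),\qquad(x\partial_x,\ \partial_y),\qquad(\partial_x,\ \partial_y),\qquad(\partial_x+2x\partial_y,\ \partial_y).\tag{3.1}$$
The first two give VII and the third gives III. For the fourth, completing the square gives IV if $a\ne0$, and we have IX if $a=0$.

**Case $d_1=0$.** Now $\xi$ is tangent to the pencil of lines through a point $O$. By Lemma 1, a component of $D$ outside this pencil must divide $F$.

Suppose first that all components belong to the pencil. Put one of them at infinity and take $\xi=\partial_y$. Then $g=\partial_y(B(x)\partial_x+C(x,y)\partial_y)$ is quadratic. Lemma 2 gives $C_{yy}=0$, which is IX.

Otherwise $d_2\le1$. If $d_2=0$, then $g=F(x,y)\partial_x\partial_y$ with $\deg F\le2$, and flatness means $F=F_1(x)F_2(y)$. This is IX if one factor is constant, and VII if not.

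If $d_2=1$, move the line $F=0$ to infinity and $O$ to the origin, so that $g=E\eta$. By Lemma 1(ii), $\eta$ is affine. Write $\eta=\eta_0+\eta_1$ with $\eta_0$ constant and $\eta_1$ linear. All finite components of $E\wedge\eta=0$ are lines through the origin, so $E\wedge\eta$ is homogeneous. If $\eta_0\ne0$, this forces $\eta_1\in\mathbb CE$. Then $\eta$ vanishes on the line at infinity, which is excluded. So $\eta$ is linear and commutes with $E$, and we are back at (3.1).

### 3.2. Two multiple components

From now on $D$ is not a square. Suppose it has at least two multiple components. Since $\deg D=6$, there are exactly two and both are lines. Take them to be $x=0$ and the line at infinity.

By (C3), $\langle\log x,\log x\rangle$ is constant. It is nonzero, since otherwise $D=-b^2$, and we normalize it to $1$. Put $\xi=\nabla\log x$. The Hessian of $\log x$ annihilates the non-null vector $\xi$. By (C3) and Bochner's formula, its square has trace zero. So the Hessian vanishes and $\xi$ is parallel. Thus
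$$g=\xi^2+h(x,y)\partial_y^2,\qquad \xi=x\partial_x+(ky+k_1x+k_0)\partial_y,\qquad \xi h=2kh,$$
where $\deg h\le2$ and $D=x^2h$.

Adding a linear function of $x$ to $y$ reduces $\xi$ to $x\partial_x+ky\partial_y$, except possibly for a nilpotent summand proportional to $\partial_y$ (when $k=0$) or $x\partial_y$ (when $k=1$). A nonzero summand would annihilate $h$. Then $h$ would be a multiple of $1$ or $x^2$, and $D$ would be a square.

So the summand is absent, and $h$ is a combination of those of the monomials $y^2$, $x^ky$, $x^{2k}$ that are polynomial of degree $\le2$. Since $h$ is not a square, $k\in\{0,\frac12,1\}$. The value $k=0$ gives III and $k=\frac12$ gives V. The map $(x,y)\to(1/x,y/x)$ takes $k=1$ to $k=0$.

### 3.3. Uniformization

Let $z,w$ be local flat coordinates with $g=\partial_z\partial_w$. Let $K$ be the field generated over $\mathbb C(x,y)$ by the coefficients of $\partial_z$ and $\partial_w$.

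We use two theorems about a foliation $\mathcal F$ with reduced singularities on a smooth projective surface [8].

- (Miyaoka) If its canonical class $K_{\mathcal F}$ is not pseudoeffective, then $\mathcal F$ is a fibration by rational curves.
- (McQuillan) If $K_{\mathcal F}$ is pseudoeffective and the nef part of its Zariski decomposition is numerically trivial, then a positive multiple of $K_{\mathcal F}$ is effective.

**Proposition 1.** *If $D$ is not a square, then $K$ is finite over $\mathbb C(x,y)$. It is the function field of a connected commutative algebraic group $T$ whose Lie algebra is spanned by $\partial_z,\partial_w$. If $T$ is not affine, it acts regularly on the normalization $Y'$ of $\mathbb P^2$ in $K$.*

**Proof.** Let $Y$ be the normal double plane defined by $\sqrt D$. On $Y$ the null directions give two foliations $\mathcal F,\mathcal F'$, which the involution of $Y$ exchanges. By (2.3), $g$ is a holomorphic section of $T_{\mathcal F}\otimes T_{\mathcal F'}$ outside a finite set. If $H$ is the preimage of a general line, it follows that
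$$K_{\mathcal F}\cdot H=K_{\mathcal F'}\cdot H\le0,$$
with equality only if this section has no curve of zeros. Pass to a resolution on which $\mathcal F$ has reduced singularities.

**Case A: $K_{\mathcal F}$ is pseudoeffective.** Both parts of its Zariski decomposition have $H$-degree zero. By the Hodge index theorem the nef part is numerically trivial. So some multiple $mK_{\mathcal F}$ is effective, and it is supported on exceptional curves. Hence $T_{\mathcal F}^m$ is trivial on $Y$ outside a finite set.

Extract the $m$-th root of a trivialization. We obtain a normal cover $Y'\to Y$, unramified outside a finite set, on which $g=\xi\eta$ with holomorphic fields having no curves of zeros. Lemma 2 gives $\alpha\beta=0$. The trivializations $\xi^m,\eta^m$ are unique up to constants, so the involution locally exchanges $\xi$ and $\eta$ up to constants. Thus $\alpha=\beta=0$.

We may therefore take $\xi=\partial_z$ and $\eta=\partial_w$, and then $K=\mathbb C(Y')$. Let $T$ be the Zariski closure in $\operatorname{Aut}^0Y'$ of the group generated by the two flows. It is commutative and has a dense orbit, on which it acts simply transitively. This proves the proposition in Case A.

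**Case B: both foliations are rational fibrations.** Let $\varphi,\varphi'$ be rational first integrals, with $dw=A(\varphi)d\varphi$ and $dz=A'(\varphi')d\varphi'$. The product $AA'$ is rational on $Y$. Restricting it to leaves shows that $A$ and $A'$ are algebraic. The field $K$ is obtained from $\mathbb C(Y)$ by adjoining either of them, so the leaves remain rational.

A suitable smooth model of $K$ therefore has two fibrations $\pi,\pi'$ with connected rational fibres, over curves $\Sigma,\Sigma'$. The form $dw$ comes from $\Sigma$, and $dz$ comes from $\Sigma'$.

*Claim: $dz$ has no zeros on a general fibre of $\pi$.* By symmetry, the same then holds for $dw$ and $\pi'$.

Suppose the zeros sweep out a curve $G$. Near its generic point there are coordinates $t,w$ with
$$s:=z-z_0(w)=t^k,\qquad k\ge2.$$
Choose an affine chart $x,y$ containing the image of this point. Every polynomial $F(x,y)$ has an expansion $\sum F_r(w)s^r$ over $r\in\frac1k\mathbb Z_{\ge0}$. Write $F=F^{\rm int}+F^{\rm fr}$ according to whether $r$ is an integer. Some polynomial has $F^{\rm fr}\ne0$. Otherwise the order along $G$ of every element of $K$ would be divisible by $k$.

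By (C1), all the functions $\Delta^NF$ are holomorphic in $t,w$. We have $\Delta=\partial_s(\partial_w-z_0'\partial_s)$. If $z_0'\not\equiv0$, each application of $\Delta$ lowers the least fractional exponent by $2$, which is impossible. Thus
$$z_0\ \text{is constant}.\tag{3.2}$$
Now $\Delta^NF$ contains the term $r(r-1)\cdots(r-N+1)F_r^{(N)}s^{r-N}$. So $F_r$ is a polynomial in $w$ for every fractional $r$.

For any polynomial $Q(x,y)$,
$$(FQ)^{\rm fr}=F^{\rm fr}Q^{\rm int}+F^{\rm int}Q^{\rm fr}+(F^{\rm fr}Q^{\rm fr})^{\rm fr}.$$
Fix $F$ with $F^{\rm fr}\ne0$, and use this identity first with $Q=F$ and then with arbitrary $Q$. It shows that all expansion coefficients are rational in $w$. Hence $K\subset\mathbb C(w)((t))$, and in particular $\mathbb C(\Sigma)\subset\mathbb C(w)$. Since $dw$ is rational on $\Sigma$, taking the trace of $w$ gives $\mathbb C(\Sigma)=\mathbb C(w)$. By symmetry, $\mathbb C(\Sigma')=\mathbb C(z)$.

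So $K$ defines a finite cover of the $(z,w)$-plane. The argument for (3.2) applies to every ramification curve that dominates $\Sigma$. Therefore the cover branches only over lines $z=\mathrm{const}$ and $w=\mathrm{const}$.

Over a small punctured disc around $z_0$, the monodromies in $z$ and in $w$ commute. A primitive element of $K$, integral over $\mathbb C[z,w]$, has $t$-coefficients rational in $w$. So it has trivial monodromy in $w$. A general fibre $z=\mathrm{const}$ thus has a component of degree one over the $w$-line. That fibre is irreducible, so $K=\mathbb C(z,w)$. This contradicts $k\ge2$ and proves the Claim.

It follows that $dz$ has no zeros on $\Sigma'$. The complement of its poles is therefore $\mathbb G_a$ or $\mathbb G_m$, with $dz$ invariant. The same holds for $dw$ on $\Sigma$. The cover of the product of these two groups defined by $K$ has no ramification curve, since such a curve would contradict the Claim. It is therefore étale, and so it is again a commutative affine group. $\square$

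Every Galois conjugate of $\partial_z$ is a parallel null field. So $K/\mathbb C(x,y)$ is Galois, and its group $\Gamma$ acts faithfully and orthogonally on the Lie algebra of $T$. It acts on $T$ by automorphisms composed with translations. Some element exchanges the null directions, so $\Gamma$ is dihedral of order $2k$ with $k\ge1$.

### 3.4. At most one multiple component

Let $S$ be the complement in $\mathbb P^2$ of the multiple component, if there is one. It has no nonconstant invertible regular functions.

**Suppose $T$ is not affine.** Then $T$ has no fixed point on $Y'$, because a group acting faithfully with a fixed point is linear.

If $T$ is not an abelian surface, its maximal abelian quotient is an elliptic curve $\mathcal E$. The indeterminacy set of $Y'\dashrightarrow\mathcal E$ is finite and $T$-invariant, hence empty. We obtain a nonconstant morphism from $\mathbb P^2$ to the curve $\mathcal E/\Gamma$, which is impossible. So $Y'=T$ is an abelian surface and $T/\Gamma=\mathbb P^2$.

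Since the quotient is smooth, all stabilizers are generated by reflections. If $k\ge2$, a rotation of order $k$ has a fixed point, and its stabilizer must be all of $\Gamma$. If $k=1$, there is a fixed point because $\mathbb P^2$ is simply connected.

By [9, Theorem 1.1], a finite group fixing the origin of an abelian surface with quotient $\mathbb P^2$ is one of the following:

- $C^2\rtimes S_2$ acting on $\mathcal E^2$, where $C$ is a nontrivial group of automorphisms of $\mathcal E$;
- $S_3$ acting as in I(a);
- the group $G(4,2,2)$ of order 16, which contains the scalar $i$.

Only $S_3$ and the first group with $C=\{\pm1\}$ are orthogonal. Their invariant metric is unique up to a factor. We obtain I(a), and II with four distinct roots of $P$ on $\mathbb P^1$.

**Suppose $T$ is affine.** By Lemma 1, $dz,dw$ is a holomorphic coframe at the generic point of every curve of the normalization of $S$ in $K$. So the birational map $S\dashrightarrow T/\Gamma$ is regular and contracts no curve. By Zariski's main theorem it is an open embedding.

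In particular $S\ne\mathbb P^2$, so $S$ is affine and its complement in $T/\Gamma$ is a curve or is empty. Since $\mathbb C[T]$ is factorial, an omitted curve would give a nonconstant invertible function on $S$. Hence $S=T/\Gamma$.

For $k\ge2$, the group $\Gamma$ has a fixed point by the argument above. For $k=1$, the absence of invariant invertible functions excludes $T=\mathbb G_m^2$ and forces $\Gamma$ to invert any factor $\mathbb G_m$. So again there is a fixed point. The possibilities are as follows.

- For $T=\mathbb G_a^2$, we have the usual dihedral action.
- For $T=\mathbb G_m\times\mathbb G_a$, the two factors are the eigendirections of a reflection. They are orthogonal, and $\Gamma$ inverts the first factor and possibly the second.
- For $T=\mathbb G_m^2$, there are six reflection subgroups of $GL_2(\mathbb Z)$ with $k\ge2$, up to conjugacy. Two of them (types $cmm$ and $p31m$) have a stabilizer that is a nontrivial rotation group, and are excluded. The other four are the Weyl groups $A_1\times A_1$, $A_2$, $B_2$, $G_2$ acting on their weight lattices.

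In every case $S\cong\mathbb C^2$, with basic invariants $p,q$ as coordinates. So the multiple component is a line, which we put at infinity. Then $g$ is quadratic, $\deg D\le4$, and $\mathbb C[p,q]=\mathbb C[x,y]$.

It remains to find $x,y$ in terms of $p,q$. Let $d_p,d_q$ be the degrees of $p,q$ in $x,y$. By the Jung–van der Kulk theorem, one of these degrees divides the other.

**(1) The torus of type $A_2$.** In the coordinates $p,q$ the symbol is I(b), and
$$D\propto q^2(p^2-4q)+18pq-4p^3-27.$$
Assume $d_q\ge d_p$ and $d_q\ge2$. Then the first term dominates and has degree at least $5$. Hence $p,q$ are linear in $x,y$.

**(2) The torus of type $B_2$.** Here $g$ is II with $P=t^2-1$, $p=t_1+t_2$, $q=t_1t_2$, and
$$D\propto(p^2-4q)(q+1-p)(q+1+p).$$
If the last two factors had degrees $1$ and $2$, the first would have degree $4$. So both are linear, and we get II.

**(3) The torus of type $G_2$.** In suitable invariants the mirrors are $q^2=4p^3$ and $4q=p^2+18p-27$. The first is irreducible and singular, so it would have to be a cubic in $x,y$, and the second a line. But they meet in four points, counted with multiplicity. This case does not occur.

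**(4) $T=\mathbb G_a^2$ with $k\ge3$.** Take $p=zw$ and $q=z^k+w^k$. Then
$$\langle p,p\rangle=p,\qquad\langle p,q\rangle=\tfrac k2q,\qquad\langle q,q\rangle=k^2p^{k-1},\qquad D\propto q^2-4p^k.$$
For odd $k$ we have $2d_q\ne kd_p$, so $kd_p\le4$. For even $k$ both factors $q\pm2p^{k/2}$ have degree $\le3$. In either case $d_p=1$.

Take $x=p$ and $q=y+\phi(x)$. Then
$$c=k^2x^{k-1}-k\phi'(y+\phi)+x\phi'^2 .$$
So $\deg\phi\le2$, and we may assume $\phi=\varepsilon x^2$. The polynomial
$$c=k^2x^{k-1}-2k\varepsilon xy+(4-2k)\varepsilon^2x^3$$
has degree $\le2$ only for $k=3$, $\varepsilon=0$ and for $k=4$, $\varepsilon=\pm2$. These give I(c), and II with $P=t$.

**(5) The remaining cases.** Here $g=a_0(p)\partial_p^2+c_0(q)\partial_q^2$ with $\deg c_0\le2$. We may assume that $a_0=p$ or that $a_0$ is a multiple of $p^2-1$. By (C2), the field $\partial_p$ is affine in $x,y$, and so is $p\partial_p$ if $\deg a_0=2$. The field $\partial_p$ is locally nilpotent and has no zeros. So an affine change makes it $\partial_x$ or $\partial_x+x\partial_y$.

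If $\partial_p=\partial_x$, we may take $y=q$ and $x=p+\phi(q)$. Then
$$a=a_0(x-\phi(y))+c_0(y)\phi'(y)^2.$$
If $\deg\phi\le1$ we get III. Otherwise $\deg a\le2$ forces $\deg a_0=1$, $\deg\phi=2$ and $c_0$ constant. This is IV with $x$ and $y$ interchanged.

If $\partial_p=\partial_x+x\partial_y$, an affine change of $q$ gives $y=\frac12x^2+q$ and $x=p+\phi(q)$. Since $p\partial_py=px$ is not affine, $a_0=p$. With $h=c_0\phi'^2-\phi$ we have
$$a=x+h(q),\qquad b=xa+c_0\phi',\qquad c=x^2a+2xc_0\phi'+c_0 .$$
The polynomial $q$ has leading form $-\frac12x^2$. The conditions $\deg a,\deg b\le2$ show that $h$ is constant and that $c_0\phi'$ has degree $\le1$ in $q$. The condition $\deg c\le2$ then gives $c_0\phi'=q+q_0$ for a constant $q_0$.

Hence $(q+q_0)\phi'=\phi+h$. So $\phi$ is linear, and $c_0=(q+q_0)/\phi'$. Taking $\phi+h$ as the new $q$ gives $g=p\partial_p^2+q\partial_q^2$, with $x=p+q$ up to a constant. After rescaling and an affine change we have $y=x^2+p-q$, which is VI.

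This completes the proof of Theorem 1. $\square$

## 4. Property 2 and integrability

Call $L$ *integrable* if, near a generic point, it commutes with a holomorphic differential operator of order at most four whose principal symbol is functionally independent of $g$.

**Theorem 2.** *Every operator with Properties 1–3 is integrable. The same holds for every potential operator of complex level with flat symbol.*

### 4.1. Linear terms and limits

By (2.2) and (C1), an operator of level $n$ can be written as $L=\Delta+v+f$, where $v=X-n\theta_g$ and $X$ is projective. The pair $(n,X)$ determines $f$ up to a constant. Property 2 means that $v=2\nabla W$ locally, and then
$$e^WLe^{-W}=\Delta+U,\qquad U=f-\langle W,W\rangle-\Delta W.\tag{4.1}$$

The pairs $(n,X)$ for which the form $g^{-1}v$ is closed make up a vector space $\mathcal A(g)$. Its subspace $n=0$ is the space $\Phi(g)$ of projective fields that are local gradients. The formal adjoint $D^{-1/2}\Delta D^{1/2}$ acts on 2-forms, so it is a potential operator of level $-3$. Therefore
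$$\dim\mathcal A(g)=\dim\Phi(g)+1.\tag{4.2}$$
For a quadratic symbol, the potential operators are $\Delta+X-n\ell+\mathrm{const}$ with $X\in\Phi(g)$.

**Lemma 3.** *(a) Let $L_j\to L$ be potential operators with flat symbols. If all $L_j$ are integrable, so is $L$.*

*(b) Let $g_j\to g$ be flat symbols with $\dim\Phi(g_j)=\dim\Phi(g)$. If all potential operators with the symbols $g_j$ are integrable, so are all those with symbol $g$.*

**Proof.** (a) Work near a point where $D\ne0$, in flat coordinates that converge as $j\to\infty$. The operators become $H_j=\partial_z\partial_w+U_j$, with $U_j\to U$ uniformly.

Write $M=M_0+\dots+M_4$ with $M_i$ homogeneous of order $i$. The part of order $i+1$ in $[H_j,M]=0$ is the Killing equation for $M_i$. Its right side is linear in the second derivatives of $M_{i+1}$ and in $M_{i+2},\dots,M_4$. The Killing equation expresses all derivatives of $M_i$ of order $i+1$ through derivatives of order $i$ of its right side.

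By descending induction, the derivatives of $M_i$ of order $\le i$, for $0\le i\le4$, satisfy a closed linear first order system. Its coefficients depend continuously on $U_j$. So a commuting operator continues analytically throughout $D\ne0$, and it depends continuously on $U_j$ and on a finite vector of initial data.

For each $j$ choose a commuting operator whose initial vector has unit Hermitian norm and is orthogonal to those of $1,H_j,H_j^2$. A subsequence converges to an operator that commutes with $H=\lim H_j$ and lies outside the span of $1,H,H^2$. After subtracting a polynomial in $H$, its principal symbol is not a constant multiple of a power of $g$. Being homogeneous, it is then independent of $g$.

(b) A subsequence of the spaces $\mathcal A(g_j)$ converges to a subspace of $\mathcal A(g)$. By (4.2) this subspace is all of $\mathcal A(g)$. Now apply (a). $\square$

A sum of two operators in separate variables is integrable. So is an operator whose potential is linear in a null coordinate, since
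$$\Big[\partial_z\partial_w+F(z)w+G(z),\ \ \partial_w^2+2\!\int\! F\,dz\Big]=0.\tag{4.3}$$
We now go through the list of Theorem 1, using the notation (2.1).

### 4.2. The Calogero–Moser families

**Elliptic symbols in I and II.** The potential $U$ is a rational function on $\mathbb P^2$ with poles only on mirrors. The closed form $dW$ has at most a simple pole along a mirror. If $s$ is the flat normal coordinate, then $W=m\log s+W_1$, with $m$ constant and $W_1$ holomorphic and even in $s$. So
$$U=m(1-m)s^{-2}+O(1).$$
On the abelian surface, $U$ therefore differs by a constant from the elliptic $A_2$ Calogero–Moser potential or from the $BC_2$ Inozemtsev potential. For all couplings these have commuting operators of orders three and four, respectively [10, 11].

**Family II for arbitrary $P$.** A projective field comes from a linear map of the space of quadratic polynomials in $t$. Its action on the roots $t_1,t_2$ is
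$$\frac{\Pi(t_1,t_2)\partial_{t_1}-\Pi(t_2,t_1)\partial_{t_2}}{t_1-t_2},$$
where $\Pi$ is an arbitrary polynomial of degree $\le3$ in its first argument and $\le1$ in its second. Put $R(t)=\Pi(t,t)$. The field is a gradient exactly when $R(t_1)/P(t_1)=R(t_2)/P(t_2)$, that is, when $R\in\mathbb CP$.

The map $\Pi\mapsto R$ is onto the quartics and has a three-dimensional kernel. So $\dim\Phi=4$ for every $P\ne0$. Lemma 3(b) reduces the whole family to the elliptic case.

**Symbols I(b), I(c), VI.** All finite components of $D$ are mirrors $F_i=0$. So $W=\sum m_i\log F_i+W_0$ with $W_0$ a polynomial, and by (C2) the field $\nabla W_0$ must be projective.

For I(b) and VI, the quadratic parts of $(a,b,c)$ are $(2x^2,xy,2y^2)$ and $(0,x^2,4xy)$. Both are nondegenerate, so $\deg W_0\le1$. Neither takes a nonzero constant covector to a field $\ell E$, so $W_0$ is constant. For I(b), formula (4.1) is then the ground state factorization of the trigonometric $A_2$ model, which is integrable [10]. For VI, the variables $p,q$ separate.

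For I(c), give $x,y$ the weights $2,3$. Then $g$ has weight $-2$, and projective fields have weight at most $3$. So $W_0$ is a combination of $1,x,y,x^2,xy$, which have distinct weights. Among the nonconstant ones only $x=zw$ has a projective gradient. Up to a constant, $U$ is therefore a multiple of $zw$ plus a function homogeneous of degree $-2$ in $z,w$. It separates in polar coordinates.

### 4.3. Families III–V, VII and VIII

**Family III.** The gradient condition is
$$(\alpha_2+\mu x)\,c(y)=(\beta_1+\lambda y)\,a(x).$$
If $\deg a=2$ or $\deg c=2$, both sides vanish. Then $\ell=0$ and the variables $x,y$ separate. Otherwise $\dim\Phi=5$, and by Lemma 3(b) it suffices to treat $g=x\partial_x^2+y\partial_y^2$. For this symbol
$$W=k(x+y)^2+k_1x+k_2y+m_1\log x+m_2\log y,\qquad \ell\propto x+y.$$

By Lemma 3(a) we may assume $k\neq0$ and $\delta=(k_2-k_1)/2k\ne0$. Put
$$x=t_1t_2/\delta,\qquad y=-(t_1-\delta)(t_2-\delta)/\delta.$$
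Then $x+y=t_1+t_2-\delta$ and
$$g=\frac{P(t_1)\partial_{t_1}^2-P(t_2)\partial_{t_2}^2}{t_1-t_2},\qquad P=t(t-\delta).\tag{4.4}$$
The choice of $\delta$ cancels the term $t_1t_2$ in $W$, so $W=\omega(t_1)+\omega(t_2)$ for some function $\omega$. Hence $L=(N_1-N_2)/(t_1-t_2)$, where $N_i$ is an operator in $t_i$ alone. It commutes with $(t_2N_1-t_1N_2)/(t_1-t_2)$.

We record a consequence. Write (4.4) with $P=e_2t^2+e_1t+e_0$ in the new coordinates $x=t_1t_2$, $y=t_1+t_2$:
$$(e_2y+e_1)\partial_y^2+2(e_2x-e_0)\partial_x\partial_y-(e_1x+e_0y)\partial_x^2 .$$
Taking $P=t^2$ and $P=1$, we see that, up to equivalence,
$$\partial_y(2x\partial_x+y\partial_y)\qquad\text{and}\qquad\partial_y(\partial_x+x\partial_y)\tag{4.5}$$
are limits of symbols equivalent to $x\partial_x^2+y\partial_y^2$.

**Families IV and VIII.** In the coordinates $x$ and $u=y-x^2$, the field (2.1) has components
$$X^x=\alpha_0+\alpha_1x+\lambda x^2+(\alpha_2+\mu x)(u+x^2),$$
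$$X^u=\beta_0+\beta_2u+\mu u^2+\big(\beta_1-2\alpha_0+(\lambda-2\alpha_2)u\big)x+(\beta_2-2\alpha_1)x^2-(\lambda+2\alpha_2)x^3-\mu x^4 .$$

For IV we have $g=\partial_x^2+h(u)\partial_u^2$. The gradient condition $h\,\partial_uX^x=\partial_xX^u$ gives
$$\mu=0,\qquad\lambda=-2\alpha_2,\qquad\beta_2=2\alpha_1,\qquad\alpha_2(h+4u)=\beta_1-2\alpha_0 .$$
If $h'\ne-4$, then $\alpha_2=0$ and $\ell=0$, and the variables $x,u$ separate. If $h'=-4$, shift $u$ so that $h=-4u$. The substitution $x=t_1+t_2$, $y=4t_1t_2$ then gives II with constant $P$.

For VIII we have $g=\partial_x(x\partial_x+2u\partial_u)$. The gradient condition is
$$(x\partial_x+u\partial_u)X^u=u\,\partial_xX^x.$$
At $u=0$ it gives $\beta_1=2\alpha_0$, $\beta_2=2\alpha_1$, $\lambda=-2\alpha_2$, $\mu=0$. The remaining terms give $\alpha_1=\alpha_2=0$. So $\ell=0$, and $W$ is a combination of $x/u$ and $\log u$. In the flat coordinates $z=\sqrt u$, $w=x/\sqrt u$, the function $W$ is linear in $w$. So is $U$, and (4.3) applies.

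**Family V.** With $r=\log x$ and $\tau=y/\sqrt x$ we have $g=\partial_r^2+(\kappa\tau^2+1)\partial_\tau^2$. The space $\Phi$ is graded by $\partial_r$. A field $e^{jr}(F(\tau)\partial_r+G(\tau)\partial_\tau)$ is a gradient exactly when $(\kappa\tau^2+1)F'=jG$.

The projective fields with $j<0$ are spanned by
$$e^{-r}\big(\partial_r-\tfrac12\tau\partial_\tau\big),\qquad e^{-r/2}\big(\tau\partial_r-\tfrac12\tau^2\partial_\tau\big),\qquad e^{-r/2}\partial_\tau .$$
A nonzero combination is a gradient only if $\kappa=\frac14$. The projective symmetry $r\to-r$ gives the same conclusion for $j>0$. So for $\kappa\ne\frac14$, $L$ commutes with $\partial_r$. For $\kappa=\frac14$, the substitution $x=-t_1t_2$, $y=t_1+t_2$ gives II with $P=t^2/2$.

**Family VII.** Write $g=k_1\xi^2+2k_2\xi\eta+k_3\eta^2$ with $\xi=x\partial_x$. If $\Phi$ is spanned by $\xi,\eta$, then $L$ commutes with both. Otherwise the quotient of $\Phi$ by their span contains a common eigenvector of $\operatorname{ad}\xi$ and $\operatorname{ad}\eta$.

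For $\eta=y\partial_y$, a permutation of homogeneous coordinates makes this vector $\partial_x$. For $\eta=\partial_y$, it is one of $\partial_x$, $y\partial_y$, $x\partial_y$. The fields $\partial_x$ and $y\partial_y$ are gradients in these cases only if $k_2=0$, which is III. The field $x\partial_y$ is a gradient only if $k_1=0$, which is IX.

### 4.4. Family IX

Write $X^x=p(x)+q(x)y$, where now $p=\alpha_0+\alpha_1x+\lambda x^2$ and $q=\alpha_2+\mu x$. The equation $X=2\nabla W$ reads
$$X^x=BW_y,\qquad X^y=BW_x+2(C_1y+C_0)W_y .$$
Its compatibility conditions are
$$q\,(4C_1-B')=\mu B,\qquad Bp'+(2C_1-B')p+2C_0q=(\beta_2+\lambda x)B.\tag{4.6}$$

The flat coordinates have the form $z=z(x)$, $w=A(x)y+A_0(x)$, where
$$BA'+C_1A=0,\qquad BA_0'+C_0A=0,\qquad z'=1/(AB).$$
If $q=0$, then $W$ is linear in $w$ and $\ell=\lambda x$. So $U$ is linear in $w$, and (4.3) applies.

Suppose that some $X\in\Phi$ has $q\ne0$. If $\mu\ne0$, then by (4.6) the line $q=0$ is a component of $D$. Moving it to infinity, while keeping the pencil $x=\mathrm{const}$, makes $q$ constant. So we may assume $C_1=B'/4$. Then every element of $\Phi$ has $\mu=0$, and (4.6) becomes
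$$Bp'-\tfrac12B'p-(\beta_2+\lambda x)B=-2\alpha_2C_0.\tag{4.7}$$
There are seven unknowns, including $\beta_0,\beta_1$, which do not appear. We normalize $B$ to one of $x^2-1$, $x$, $x^2$, $1$.

**$B=x^2$ or $B=1$.** The left side of (4.7) ranges over the span of $x,x^2$ in the first case, and of $1,x$ in the second. So $C_0$ lies in that span and $\dim\Phi=5$.

For $B=x^2$, adding a linear function of $x$ to $y$ removes $C_0$. The map $(x,y)\to(1/x,y/x)$ then gives the first symbol in (4.5). For $B=1$, the symbol is constant or is equivalent to the second symbol in (4.5). In each case Lemma 3(b) reduces the claim to family III.

**$B=x^2-1$ or $B=x$.** The left side of (4.7) ranges over all polynomials of degree $\le2$. So $\dim\Phi=4$ for every $C_0$. We show that these symbols are limits of symbols equivalent to members of II.

In II take
$$P=t^3-t+\varepsilon(e_0+e_2t^2+e_4t^4).$$
The coefficients of the symbol are
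$$a=xy(x-1)+O(\varepsilon),\qquad b=x(y^2-2x-2)+O(\varepsilon),$$
$$c=y(y^2-3x-1)+2\varepsilon(e_0-e_2x+e_4x^2)+O(\varepsilon y^2).$$
Substitute $y=\varepsilon\tilde y$ and let $\varepsilon\to0$. Then
$$-\varepsilon g\ \longrightarrow\ \partial_{\tilde y}\Big(4x(x+1)\partial_x+\big((3x+1)\tilde y-2(e_0-e_2x+e_4x^2)\big)\partial_{\tilde y}\Big).$$

The projective map $(x,\tilde y)\to\big(\frac1{x+1},\frac{\tilde y}{x+1}\big)$ turns this limit into IX with
$$B=4x(x-1),\qquad C_1=2x-1=B'/4,$$
and with arbitrary $C_0$. Up to equivalence, this covers every $B$ with two distinct finite roots. The case $B=x$ is the limit of $B=x+\varepsilon x^2$. Since $\dim\Phi=4$ throughout, Lemma 3(b) applies.

This completes the proof of Theorem 2. $\square$

## 5. A lemniscatic model

The last case of Section 4.4 contains operators that are elliptic in only one flat coordinate. Take $B=x^2-1$, $C_1=x/2$, $C_0=0$ and $W=ky^2/B+m\log B$. The operator is
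$$L=(x^2-1)\partial_x\partial_y+\frac x2\big(y\partial_y^2+\partial_y\big)+2ky\,\partial_x+2mx\,\partial_y .$$
It preserves the polynomials of degree at most $n$ for every $n$.

Its flat coordinates are $w=yB^{-1/4}$ and $z=\int B^{-3/4}dx$. The function $F=B^{-1/2}$ satisfies $F_z^2=F^3+F$. After a shift of $z$ we have $F=4\wp(z)$, where $\wp$ has the invariants $g_2=-\frac14$ and $g_3=0$. Since $W=kw^2F-2m\log F$, formula (4.1) gives
$$e^WLe^{-W}=\partial_z\partial_w-32k^2\,w^3\,\wp(z)\wp'(z)+8k(2m-1)\,w\,\wp'(z).$$
By Section 4.4, this Hamiltonian is a limit of $BC_2$ Inozemtsev Hamiltonians whose elliptic curves tend to the lemniscatic one. It is integrable for all $k$ and $m$.

## References

[1] V. V. Sokolov, Algebraic quantum Hamiltonians on the plane, *Theor. Math. Phys.* 184 (2015), 940–952; arXiv:1503.05185.

[2] V. V. Sokolov, A. V. Turbiner, Quasi-exact-solvability of the $A_2/G_2$ elliptic model, *J. Phys. A* 48 (2015), 155201.

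[3] M. G. Matushko, V. V. Sokolov, Polynomial forms for quantum elliptic Calogero–Moser Hamiltonians, *Theor. Math. Phys.* 191 (2017).

[4] D. Gómez-Ullate, A. González-López, M. A. Rodríguez, Exact solutions of an elliptic Calogero–Sutherland model, *Phys. Lett. B* 511 (2001).

[5] K. Takemura, Quasi-exact solvability of Inozemtsev models, *J. Phys. A* 35 (2002); arXiv:math/0205274.

[6] R. Milson, Imprimitively generated Lie-algebraic Hamiltonians and separation of variables, *Canad. J. Math.* 50 (1998); arXiv:solv-int/9806003.

[7] D. Bakry, S. Orevkov, M. Zani, Orthogonal polynomials and diffusion operators, *Ann. Fac. Sci. Toulouse* 30 (2021), 985–1073.

[8] M. Brunella, *Birational Geometry of Foliations*, IMPA Monographs 1, Springer, 2015, Chapters 7–9; M. McQuillan, Canonical models of foliations, *Pure Appl. Math. Q.* 4 (2008).

[9] R. Auffarth, G. Lucchini Arteche, P. Quezada, Smooth quotients of abelian surfaces by finite groups that fix the origin, arXiv:1809.05405.

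[10] M. A. Olshanetsky, A. M. Perelomov, Quantum integrable systems related to Lie algebras, *Phys. Rep.* 94 (1983), 313–404.

[11] T. Oshima, Completely integrable systems associated with classical root systems, *SIGMA* 3 (2007), 061; arXiv:math-ph/0502028.
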